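\documentclass[twocolumn,nofootinbib,amsmath,amssymb,a4paper]{revtex4}

\usepackage{bm}
\usepackage{slashed}

\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Long-distance effects in $K^+\rightarrow\pi^+\nu\bar{\nu}$ in the
Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-perturbative correction $\delta P_{c,u}$ to
$K^+\rightarrow\pi^+\nu\bar{\nu}$ is recomputed at leading order in the chiral
and heavy-charm expansions. The QCD-penguin term that dominates the value in
use since 2005 is shown to cancel in the connected $Z$-exchange diagrams. The
$W$ box contains an omitted leading-order term, which is evaluated from a sum
rule. The result, $\delta P_{c,u}=-0.008\pm0.011$, replaces $0.04\pm0.02$ and
gives $\mathcal{B}(K^+\rightarrow\pi^+\nu\bar{\nu})=(8.06\pm0.36)\cdot10^{-11}$.
\end{abstract}

\maketitle

\section{Introduction}

The decay $K^+\rightarrow\pi^+\nu\bar{\nu}$ tests the Standard Model (SM) with
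very little hadronic uncertainty (see \cite{Smith07} for a review and
\cite{NA62} for the latest measurement). With the top and charm contributions
known at NNLO, the most precise prediction is
$(8.65\pm0.42)\cdot10^{-11}$ \cite{BBLS26,BV}. Its largest intrinsic error comes
from the one ingredient that has not changed since \cite{Smith07}, the
correction $\delta P_{c,u}=0.04\pm0.02$ due to up-quark loops and
dimension-eight operators \cite{IMS05}. This correction is recomputed here. The
present section sets up the calculation. The $Z$ penguin and the $W$ box are
then treated in turn, and combined into a new prediction for the rate.

\subsection{Electroweak structure}

With $\lambda_q=V_{qs}^{\ast}V_{qd}$, the branching ratio is
\begin{align}
\mathcal{B}_+&=\kappa_+(1+\Delta_{\rm EM})\left(R^2+I^2\right),
\qquad I=\frac{\operatorname{Im}\lambda_t}{\lambda^5}X_t\,,\nonumber\\
R&=\frac{\operatorname{Re}\lambda_t}{\lambda^5}X_t
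+\frac{\operatorname{Re}\lambda_c}{\lambda}\left(P_c+\delta P_{c,u}\right).
\label{BR}
\end{align}
For $\delta P_{c,u}$ one can set $\lambda_u=-\lambda_c$. Let
$\GG=4G_F/\sqrt2$, $J^\mu=\bar s_L\gamma^\mu d_L$ and
$N^\mu=\bar\nu_L\gamma^\mu\nu_L$. Below $M_W$, the relevant interactions are
\begin{align}
\mathcal{L}_{4q}&=-\GG\sum_{q=u,c}\lambda_q\left(C_1Q_1^q+C_2Q_2^q\right),
\nonumber\\
\mathcal{L}_{Z}&=z_\mu\sum_q\bar q\gamma^\mu\left(T_3P_L-Qs_W^2\right)q\,,
\qquad z_\mu=-\GG N_\mu\,,\nonumber\\
\mathcal{L}_{cc}&=-\GG\sum_{q=u,c}\big[V_{qs}^\ast(\bar s_L\gamma^\mu q_L)
(\bar\nu_L\gamma_\mu\ell_L)\nonumber\\
&\hspace{17mm}+V_{qd}(\bar q_L\gamma^\mu d_L)(\bar\ell_L\gamma_\mu\nu_L)\big],
\end{align}
with $Q_1^q=J^\mu(\bar q_L\gamma_\mu q_L)$ and
$Q_2^q=(\bar s_L\gamma^\mu q_L)(\bar q_L\gamma_\mu d_L)$. The product
$\mathcal{L}_{4q}\mathcal{L}_Z$ gives the $Z$ penguin, and two insertions of
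$\mathcal{L}_{cc}$ give the $W$ box. Each contribution to
$K^+(p)\rightarrow\pi^+(p')\nu_\ell\bar\nu_\ell$ will be written as the matrix
element of
\begin{equation}
\mathcal{L}_{\rm eff}=-\frac{\GG^2\lambda_c}{4\pi^2}\,\Delta^\ell\,J\cdot N\,,
\label{Leff}
\end{equation}
where $\Delta^\ell$ has the dimension of a mass squared. Once the perturbative
part is removed,
\begin{equation}
\delta P_{c,u}=\frac{1}{3}\sum_{\ell=e,\mu,\tau}
\frac{\langle\Delta^\ell\rangle}{\lambda^4M_W^2}\,.
\end{equation}
The brackets denote the phase-space average, and
$\lambda^4M_W^2=16.55$~GeV$^2$ for $\lambda=0.225$.

\subsection{QCD effects}

The terms in $\Delta^\ell$ are separated in three steps.

\textit{Step 1}: Terms proportional to $m_c^2$. They are computed in
perturbation theory with massless light quarks, and make up $P_c$ \cite{Pc}.

\textit{Step 2}: Terms of order $m_c^0$ from charm loops, given by
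dimension-eight operators \cite{FLP01,IMS05}. Let $P_\mu=iD_\mu$ and
$\Sigma=\frac12g_s\sigma^{\alpha\beta}G_{\alpha\beta}$, so that
$\slashed P^2=P^2+\Sigma$. In the chiral limit only one such operator is
needed,
\begin{equation}
O^\mu=\tfrac12\,\bar s_L\{\Sigma,\gamma^\mu\}d_L=-\bar s_L\gamma^\mu P^2d_L\,,
\end{equation}
where the second form holds by the equations of motion, up to total
derivatives. It transforms like $J^\mu$, and there is a single vector with this
transformation law at lowest chiral order. Hence
\begin{equation}
\langle O^\mu\rangle=\delta^2\langle J^\mu\rangle
\label{delta}
\end{equation}
for $K\rightarrow\pi$ as well as for $K\rightarrow$ vacuum. The latter defines
the usual twist-four parameter, $\delta^2=0.18\pm0.06$~GeV$^2$ \cite{delta2}.
(The same parameter was used for $K^0$--$\bar K^0$ mixing in \cite{CP03}.) This
matrix element was taken to be chirally suppressed in \cite{IMS05}, but it is
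of leading order.

\textit{Step 3}: Terms of order $m_c^0$ from light quarks, which are organized
with Chiral Perturbation Theory (ChPT). The tree-level result of \cite{IMS05} is
\begin{equation}
\tfrac13\textstyle\sum_\ell\Delta^\ell=\pi^2F^2\left(2g_8-\tfrac43\right),
\label{old}
\end{equation}
with $F=92.1$~MeV and $g_8\simeq5.1$ the octet coupling of
$K\rightarrow\pi\pi$. The first term comes from the $Z$ penguin and the second
from the $W$ box. The later estimate $0.031\pm0.003\pm0.003$ \cite{LS24} takes
Eq.~(\ref{old}) as given, with a smaller $g_8$, and its errors refer to the
corrections to it.

In what follows, all the terms of Steps 2 and 3 that survive in the chiral limit
are collected. Relative corrections of order $m_K^2/(4\pi F)^2$,
$\Lambda_{\rm QCD}^2/m_c^2$ and $\alpha_s(m_c)$ are not computed. Two further
approximations enter the numerical result: a disconnected diagram is estimated
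from its Zweig suppression, and one function is interpolated between its known
limits.

\section{The $Z$ penguin}

The $Z$ coupling can be split as
\begin{equation}
T_3P_L-Qs_W^2=\left(T_3-Qs_W^2\right)-T_3P_R\,.
\end{equation}
The first term is a conserved vector current with equal $d$ and $s$ charges, so
its charge commutes with $\mathcal{L}_{4q}$. As for the photon \cite{EPR87}, its
matrix element is transverse and the coefficient of $(p+p')^\mu$ vanishes at
$q^2=(p-p')^2=0$. It does not contribute at leading order.

What remains is a right-handed source $r_\mu=-z_\mu T_3$. In perturbation
theory, it cannot be attached to a massless quark line that passes through the
left-handed weak vertex. No subtraction is thus needed for such lines, and the
chiral Ward identities apply to them. The diagrams fall into three classes,
according to whether $r_\mu$ is attached to
\begin{itemize}
\item[(a)] a light valence line, or the $u$ loop closed on the weak vertex;
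\item[(b)] the $c$ loop closed on the weak vertex;
\item[(c)] a separate quark loop, tied to the rest by gluons.
\end{itemize}

\textit{Light quarks}: Class (a) is isolated by partial quenching \cite{PQ},
which adds valence quarks and ghosts without changing the dynamics. Introduce a
massless copy $u'$ of the up quark that does not couple to the $Z$. Give its
ghost the $Z$ charge for which $r_\mu$ is supertraceless. This cancels the
light loops of class (c), and $r_\mu$ becomes a non-anomalous chiral gauge
field. Now write
\begin{equation}
Q_i^u-Q_i^c=\big(Q_i^u-Q_i^{u'}\big)+\big(Q_i^{u'}-Q_i^c\big)\,.
\end{equation}
In the first bracket, the combinations $Q_2\pm Q_1$ are irreducible and each has
a single $\mathcal{O}(p^2)$ realization. Their couplings $g_\pm$, Wilson
coefficients included, are those of the GIM limit \cite{Giusti07}, and tend to
one for $N_c\rightarrow\infty$. The second bracket has only penguin contractions
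and transforms like $\bar s_L\gamma^\mu d_L$. It brings one more coupling,
$x_6$. Its weak mass term is removed by a $d$--$s$ rotation, which commutes with
the $Z$ charges.

Let $D_\mu U=\partial_\mu U-ir_\mu U+iUl_\mu$ and $L_\mu=iU^\dagger D_\mu U$. The
strong Lagrangian is $\frac14F^2\operatorname{tr}L^2$, and
$J=-\frac12F^2L_{ds}$. Dropping the mesons that contain $u'$ or ghosts, which do
not enter at tree level,
\begin{align}
\mathcal{L}_{4q}\rightarrow-\frac{\GG\lambda_uF^4}{4}\big[&
x_1L_{ds}\!\cdot\!L_{uu}+x_2L_{us}\!\cdot\!L_{du}\nonumber\\
&+x_6(L^2)_{ds}+x_3L_{ds}\!\cdot\!\operatorname{tr}L\big],
\label{LW}
\end{align}
with $x_{1,2}=(g_+\mp g_-)/2$. The last term restores class (c). Such a loop is
proportional to the trace of the axial source,
$\operatorname{tr}L=\operatorname{tr}(r-l)$, and no other operator containing
this trace exists at this order. The basis is that of \cite{GST05}, and the
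usual couplings are
\begin{equation}
g_8=x_6+\tfrac15(3x_2-2x_1)\,,\qquad g_{27}=\tfrac35(x_1+x_2)\,.
\end{equation}

Since conserved vector sources can be added freely, take $r=0$ and $l=zT_3$,
with $T_3=\frac12\operatorname{diag}(1,-1,-1)$. For $U=e^{i\phi}$,
\begin{equation}
L_\mu=-\partial_\mu\phi+\tfrac i2[\phi,\partial_\mu\phi]-z_\mu T_3+\ldots\,,
\end{equation}
where $\phi_{ud}=\sqrt2\pi^+/F$ and $\phi_{us}=\sqrt2K^+/F$. The neutral meson
poles in $q^2$ are proportional to $q^\mu$ and vanish against the neutrino
current. In the strong Lagrangian, $K^+$ and $\pi^+$ then couple to $z$ through
the same derivative $\nabla=\partial-iz/2$. Define
$j=i(\pi^-\partial K^+-K^+\partial\pi^-)$, so that $J=-j/2$ and
$(\nabla\pi^+)^\dagger\!\cdot\!\nabla K^+
=\partial\pi^-\!\cdot\partial K^++z\cdot j/2$. The bracket in Eq.~(\ref{LW}),
multiplied by $F^2$, becomes
\begin{align}
&2(x_2+x_6)\,\partial\pi^-\!\cdot\partial K^+
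+\left(x_6-\tfrac12x_1+\tfrac12x_3\right)z\cdot j\nonumber\\
&=2(x_2+x_6)(\nabla\pi^+)^\dagger\!\cdot\!\nabla K^+
-\tfrac12\left(2x_2+x_1-x_3\right)z\cdot j\,.
\label{bil}
\end{align}
The first term in the last line is removed by a constant linear transformation
of $(\pi^+,K^+)$, which diagonalizes the kinetic and mass terms and leaves no
$K\pi Z$ vertex. Comparing the second with Eq.~(\ref{Leff}) gives
\begin{equation}
\Delta_{Z}^{+}=\pi^2F^2\left(\frac{3g_++g_-}{2}-x_3\right).
\label{DZ}
\end{equation}
The penguin coupling $x_6$ has cancelled. The vanishing of the octet term in the
nonet limit was found in \cite{LW94}, and the role of the singlet operator is
also known from $K\rightarrow\pi a$ decays \cite{axion}. Equation~(\ref{DZ})
identifies the connected remainder at $N_c=3$ with couplings that have been
computed independently.

For $K^0\rightarrow\pi^0$, only the contact term $z\cdot L_{ds}$ contributes, so
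that
\begin{align}
\Delta_Z^0&=\pi^2F^2\left(x_1-2x_6-x_3\right),\nonumber\\
\Delta_Z^+-\Delta_Z^0&=2\pi^2F^2\left(g_8+\tfrac23g_{27}\right).
\label{diff}
\end{align}
The first term of Eq.~(\ref{old}) is therefore the \emph{difference} between the
charged and neutral modes. It is assigned to the charged mode in \cite{IMS05} by
adding a multiple of $z\cdot L_{ds}$, chosen to cancel the contact
$K^0\rightarrow Z$ vertex. This sets $\Delta_Z^0=0$, and amounts to
$x_3=x_1-2x_6$.

That condition was meant to enforce the GIM mechanism, but does not follow from
it. There is no double counting to remove, because $P_c$ is proportional to
$m_c^2$ and contains no term in $F^2$. What current conservation requires is
that the \emph{complete} $K^0\rightarrow Z$ amplitude of class (a), which is
proportional to $q^\mu$, vanish in the chiral limit. This happens automatically,
by cancellation between the contact vertex and the meson poles. The contact
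vertex does vanish by itself for $m_c=m_u$, where $x_6=0$ and the charm loop
cancels the $x_1$ term. For a heavy charm quark, that loop can be computed.

\textit{Charm quark}: For class (b), the propagator is expanded to first order
in a constant $r_\mu=\GG N_\mu/2$, in a soft gluon field. Chirality selects the
mass term on both sides of the insertion. With
$\mathcal{R}=(P^2+\Sigma-m_c^2)^{-1}$,
\begin{equation}
Q_2^c\rightarrow-im_c^2\,\bar s_L\gamma^\mu
\langle x|\mathcal{R}\,\slashed r\,\mathcal{R}|x\rangle\gamma_\mu d_L\,.
\end{equation}
The term linear in the gluon field follows from
\begin{gather*}
\int\!\frac{d^4k}{(2\pi)^4}\frac1{(k^2-m_c^2)^3}=\frac{-i}{32\pi^2m_c^2}\,,\\
\gamma^\mu\{\Sigma,\slashed r\}\gamma_\mu=2\{\Sigma,\slashed r\}\,.
\end{gather*}
With a cutoff $\Lambda$, one finds
\begin{equation}
Q_2^c\rightarrow\frac{r_\mu}{8\pi^2}
\left[-m_c^2\ln\frac{\Lambda^2}{m_c^2}\,J^\mu+O^\mu\right].
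\end{equation}
For $Q_1^c$, the first term is multiplied by three and the second is absent by
color. The logarithm gives $\frac14(C_2+3C_1)\,m_c^2\ln(m_c^2/\Lambda^2)$ in
$\Delta$, the known $Z$-penguin logarithm contained in $P_c$. The new term is
\begin{equation}
\Delta_Z^c=\tfrac14C_2\,\delta^2\simeq0.054~\text{GeV}^2\,,
\label{DZc}
\end{equation}
for $C_2(m_c)\simeq1.2$. Being free of logarithms, it was not included in
\cite{FLP01,IMS05}.

\textit{Numerical values}: The quenched lattice results are $g_+=0.51(9)$ and
$g_-=2.6(5)$ \cite{Giusti07}. They agree with $g_+\simeq0.50$ from
$K^+\rightarrow\pi^+\pi^0$, and with the range $g_-=2.7$--$3.7$ implied by the
analysis of $K_L\rightarrow\gamma\gamma$ in \cite{GST05}. They give
$\Delta_Z^+=0.173$~GeV$^2$ for $x_3=0$, and $x_6\simeq3.7$.

The condition of \cite{IMS05} would then require an extra $0.7$~GeV$^2$, or
$x_3\simeq-8.5$. The charm loop (\ref{DZc}) supplies less than a tenth of this.
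The rest would have to come from class (c), which would be about three times
the connected diagrams. Class (c) is instead Zweig suppressed, and on the
lattice it is 3\% of the connected diagrams at $m_\pi\simeq420$~MeV \cite{Bai17}
(see also \cite{Christ19}). I take $x_3=0\pm1$. For comparison, switching off
the singlet coupling of the $Z$ altogether, $l=zQ$, corresponds to
$x_3=-(2x_6+x_1)/3\simeq-2$.

\section{The $W$ box}

Two terms arise at leading order. The first is the lepton pole in
$K^+\rightarrow\nu\ell^{+\ast}$, $\ell^{+\ast}\rightarrow\pi^+\bar\nu$. The two
decay constants give a factor $F^2p^\mu p'^\nu/2$, in the convention
$\langle J^\mu\rangle=-(p+p')^\mu/2$. The Dirac equation then yields
\begin{equation}
\Delta^\ell_{\rm pole}=-2\pi^2F^2\frac{s}{s-m_\ell^2}\,,\qquad s=(p-p_\nu)^2\,.
\label{pole}
\end{equation}
This is the second term of Eq.~(\ref{old}). The interference with the leading
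amplitude has the weight $(m_K^2-s)^2(s-m_\pi^2)^2/s$. The average of
$s/(s-m_\ell^2)$ is then 1 for the electron, 1.14 for the muon, and negligible
for the tau.

The second term comes from loop momenta $k\gg p,p'$. It is of order $M_\rho^2$,
comparable to $\pi^2F^2$, and is missing from Eq.~(\ref{old}). Define
\begin{equation}
T_q^{\mu\nu}(k)=\int\!d^4x\,e^{ikx}\,
T\{\bar s_L\gamma^\mu q_L(x)\;\bar q_L\gamma^\nu d_L(0)\}\,,
\end{equation}
understood between the meson states. Then
\begin{equation}
\mathcal{L}_{\rm eff}=\GG^2\sum_q\lambda_q\int\!\frac{d^4k}{(2\pi)^4}\,
T_q^{\mu\nu}\,\frac{\bar\nu_L\gamma_\mu\slashed k\gamma_\nu\nu_L}{k^2-m_\ell^2}\,.
\end{equation}
Write the angular average of
$T_q^{\mu\nu}\,\bar\nu_L\gamma_\mu\slashed k\gamma_\nu\nu_L$ as
$4i\,w_q(Q^2)\,J\cdot N$, with $Q^2=-k^2$. After Wick rotation,
\begin{equation}
\Delta^\ell=\int_0^\infty\!dQ^2\,\frac{Q^2}{Q^2+m_\ell^2}
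\left[w_u(Q^2)-w_c(Q^2)\right].
\label{box}
\end{equation}
For free quarks, $w_q=Q^2/(Q^2+m_q^2)$. This gives the known logarithm
$m_c^2\ln(\Lambda^2/m_c^2)$, which belongs to $P_c$. What is needed is the
departure of $w_u$ and $w_c$ from their perturbative values.

\textit{Ward identities}: Both currents are left-handed. In the chiral limit,
$T_u^{\mu\nu}$ thus depends on the soft mesons only through
$U^\dagger\partial_\mu U$. It starts at first order in their momenta, where
flavor allows only the component $J^\mu$. Five tensors linear in $J$ can be
built from $k$. The Ward identities $k_\mu T_u^{\mu\nu}=iJ^\nu$ and
$k_\nu T_u^{\mu\nu}=iJ^\mu$ fix three of them:
\begin{align}
T_u^{\mu\nu}=\frac{i}{k^2}\Big[&k^\mu J^\nu+k^\nu J^\mu
-\frac{k^\mu k^\nu}{k^2}\,k\cdot J+D(Q^2)\,E^{\mu\nu}\nonumber\\
&-B(Q^2)\Big(g^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)k\cdot J\Big].
\label{T}
\end{align}
Here $E^{\mu\nu}=k_\alpha\,\bar s_L\gamma^{\mu\alpha\nu}d_L$, with
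$\gamma^{\mu\alpha\nu}$ the antisymmetrized product, and $B=D=1$ for free
quarks. The symmetric part of the lepton tensor is
$k_\mu N_\nu+k_\nu N_\mu-g_{\mu\nu}k\cdot N$. On contraction and averaging, in
units of $k^2J\cdot N$, the fixed terms give $2-\frac14$, the $B$ term gives
$\frac34B$ and the $D$ term gives $\frac32D$. Hence
\begin{equation}
w_u=\frac7{16}+\frac3{16}B+\frac38D\equiv1-\frac9{16}f(Q^2)\,,
\label{wu}
\end{equation}
with $f=1-\frac13B-\frac23D$.

\textit{Small $Q^2$}: The $\mathcal{O}(p^2)$ chiral Lagrangian generates neither
$B$ nor $D$. Therefore $f(0)=1$, and $w_u(0)=7/16$ rather than the perturbative
value 1. The slopes are fixed at $\mathcal{O}(p^4)$, up to chiral logarithms
that are subleading in $1/N_c$.

For $B$, the operator $-iL_9\operatorname{tr}(F_L^{\mu\nu}L_\mu L_\nu)$
\cite{GL85} contains $-(4L_9/F^2)\,(k\cdot J)\,l_{su}\cdot l_{ud}$. This must
equal the corresponding term of $i\,l_{su,\mu}\,l_{ud,\nu}T_u^{\mu\nu}$, so
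$B=4L_9Q^2/F^2$.

The function $D$ is the average of the amplitudes with two vector and two axial
currents, each normalized to one at large $Q^2$. The first is the pion
transition form factor $F_{\pi\gamma\gamma}(Q^2,Q^2)$, which equals
$1/(4\pi^2F)$ at the origin, divided by its asymptotic form $2F/(3Q^2)$. At
small $Q^2$, the second is one third of the first, as fixed by the anomaly
\cite{WZW}. So $D=Q^2/(4\pi^2F^2)$. With $L_9=6.9\cdot10^{-3}$,
\begin{equation}
-f'(0)=\frac{4L_9}{3F^2}+\frac1{6\pi^2F^2}=3.08~\text{GeV}^{-2}\,.
\label{slope}
\end{equation}

\textit{Large $Q^2$, and charm}: The internal quark propagator can now be
expanded in the soft field. Its chirality-conserving part is $iS$, with
$S=(\slashed k+\slashed P)[(k+P)^2+\Sigma-m_q^2]^{-1}$. By the identity
\[
\gamma^\mu\gamma^\alpha\gamma^\nu P_L\otimes\gamma_\mu\gamma^\beta\gamma_\nu P_L
=4g^{\alpha\beta}\,\gamma^\rho P_L\otimes\gamma_\rho P_L\,,
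\]
$w_q$ is the average of the Dirac trace
$\frac12\operatorname{tr}(\slashed kSP_R)$, placed between
$\bar s_L\gamma^\rho$ and $d_L$. The term linear in $\Sigma$ has zero trace.
With $d_0=k^2-m_q^2$, the terms of second order in $P$ are
\[
-\frac{k^2P^2+2(k\cdot P)^2}{d_0^2}+\frac{4k^2(k\cdot P)^2}{d_0^3}\,.
\]
Using $(k\cdot P)^2\rightarrow k^2P^2/4$ and Eq.~(\ref{delta}),
\begin{equation}
w_q=\frac{Q^2}{Q^2+m_q^2}-\frac{\delta^2}{2}\,h_q\,,\quad
h_q=\frac{Q^2(Q^2+3m_q^2)}{(Q^2+m_q^2)^3}\,.
\label{OPE}
\end{equation}
For charm this holds at all $Q^2$. For the up quark it gives
$f\rightarrow a/Q^2$, with $a=8\delta^2/9$.

Subtracting the perturbative part of Eq.~(\ref{box}) leaves the sum rule
\begin{equation}
\Delta^\ell_{\rm loop}=\int_0^\infty\!\frac{Q^2\,dQ^2}{Q^2+m_\ell^2}
\left[\frac{\delta^2}{2}h_c(Q^2)-\frac9{16}f(Q^2)\right].
\label{SR}
\end{equation}
The $1/Q^2$ tails cancel, as the GIM mechanism requires, so no matching scale
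remains.

\textit{Evaluation}: Following the minimal hadronic approach of \cite{KPPR99},
$f$ is approximated by the simplest rational function with the three properties
just derived,
\begin{equation}
f(Q^2)=\frac{M^4+aQ^2}{(Q^2+M^2)^2}\,,\qquad
\frac2{M^2}-\frac a{M^4}=-f'(0)\,.
\label{ansatz}
\end{equation}
The larger root is $M=0.75$~GeV. No resonance mass has been imposed, so the
closeness to $M_\rho$ is a check on the interpolation. The integrals are
elementary:
\begin{align}
\Delta^{e,\mu}_{\rm loop}&=-\frac9{16}M^2
-\frac{\delta^2}2\left(\ln\frac{m_c^2}{M^2}-1\right),\label{De}\\
\Delta^{\tau}_{\rm loop}&=-\frac9{16}(M^2-a)\,\rho\,\psi'(\rho)
+\frac{\delta^2}{2}\left[\psi(\rho)-\chi(y)\right],\nonumber
\end{align}
where $\rho=M^2/m_\tau^2$, $y=m_c^2/m_\tau^2$ and
\[
\psi(\rho)=\frac{\rho\ln\rho}{\rho-1}\,,\qquad
\chi(y)=\frac{2y}{(1-y)^2}+\frac{y^2(3-y)\ln y}{(1-y)^3}\,.
\]
The coefficients of $-\delta^2$, namely $\frac12\ln m_c^2$ and $\frac12\chi(y)$,
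coincide with the dimension-eight Wilson coefficients $C_2^{e,\mu}$ and
$C_2^\tau$ of \cite{FLP01,IMS05}. This checks the sign and normalization of
Eq.~(\ref{OPE}), including its full mass dependence.

For $m_c=1.28$~GeV,
\begin{equation}
\Delta^{e,\mu}_{\rm loop}=-0.320~\text{GeV}^2\,,\quad
\Delta^{\tau}_{\rm loop}=-0.069~\text{GeV}^2\,.
\end{equation}
These values are set mainly by $f(0)$ and $f'(0)$. If $\delta^2$ is varied from
zero to $0.36$~GeV$^2$, where $f$ is close to a single pole,
$\Delta^{e,\mu}_{\rm loop}$ only moves from $-0.37$ to $-0.30$~GeV$^2$. With two
distinct poles, one of them at the $a_1$ mass, it is $-0.35$~GeV$^2$. A 15\%
error is assigned to the interpolation.

\section{The $K^+\rightarrow\pi^+\nu\bar{\nu}$ decay}

\begin{table}[tb]
\caption{Contributions to $\delta P_{c,u}$. The values of $\Delta$ are averaged
over phase space and neutrino flavors.}
\label{tab}
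\begin{tabular}{lcc}
\hline
 & $\Delta$ (GeV$^2$) & $10^3\,\delta P_{c,u}$\\ \hline
$Z$, light quarks, Eq.~(\ref{DZ}) & $+0.173$ & $+10.4\pm3.5$\\
$Z$, charm, Eq.~(\ref{DZc}) & $+0.054$ & $+3.3\pm1.6$\\
$Z$, disconnected ($x_3$) & & $0\pm5$\\
$W$, pole, Eq.~(\ref{pole}) & $-0.119$ & $-7.2\pm2.2$\\
$W$, loop, Eq.~(\ref{SR}) & $-0.236$ & $-14.3\pm5.0$\\
Penguins at $\mathcal{O}(p^4)$ & & $0\pm7$\\
$q^2$ dependence & & $0\pm3$\\ \hline
Total & $-0.128$ & $-8\pm11$\\ \hline
\end{tabular}
\end{table}

The contributions are collected in Table~\ref{tab}. Each computed term carries a
30\% error for chiral corrections. It is combined with the errors on $g_\pm$ for
the first line, with those on $\delta^2$ and on higher orders (20\%) for the
second, and with the interpolation and $\alpha_s$ (10\%) errors for the $W$ loop.
A shift of $g_-$ by one unit, for instance from unquenching, changes
$\delta P_{c,u}$ by only $0.0025$.

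The cancellation of $x_6$ need not persist at the next chiral order. A separate
error is therefore included, equal to the uncancelled size $2\pi^2F^2x_6$ times
$m_K^2/(4\pi F)^2$. The last error covers the $q^2$ dependence estimated in
\cite{LS24}. Adding the errors in quadrature,
\begin{equation}
\delta P_{c,u}=-0.008\pm0.011\,.
\label{result}
\end{equation}
As in \cite{IMS05}, this error is an estimate of neglected terms and not a bound.
It is about half as large because the largest term of Eq.~(\ref{old}) is gone,
and the dimension-eight matrix element is now known. The nominally smaller error
of \cite{LS24} does not cover either the condition on $x_3$ or the term
(\ref{SR}).

The only complete lattice calculation I know of \cite{Bai17} also finds a
negative $W$ box and a positive $Z$ penguin, with a sum of $0.004$. Each of the
two is about $0.04$ in size there, larger than the $-0.022$ and $+0.014$ found
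here. That calculation has $m_\pi\simeq420$~MeV and $m_c\simeq0.86$~GeV, where
neither expansion used above is reliable, so it is not a quantitative test.

For the rate, all other inputs are kept as in \cite{BBLS26}, where the CKM
factors come from $\Delta F=2$ observables \cite{BV}. These inputs are
$\kappa_+=5.173\cdot10^{-11}$ and $\Delta_{\rm EM}=-0.003$ \cite{MS07}, together
with $I^2=0.137$ and $|R|=1.241$ for $P_c+\delta P_{c,u}=0.405$.
Equation~(\ref{result}) lowers this sum to $0.357$, and $|R|$ to $1.194$. The SM
prediction is then
\begin{equation}
\mathcal{B}\left(K^+\rightarrow\pi^+\nu\bar\nu\right)
=\left(8.06\pm0.13\pm0.34\right)\cdot10^{-11}\,.
\end{equation}
The first error comes from $\delta P_{c,u}$ and was previously $0.25$. The second
is the remainder of the error of \cite{BBLS26}, left unchanged. The central
value decreases by 7\%, which is more than the total error quoted so far, and a
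similar shift applies for any other choice of CKM inputs. It agrees with the
measured $(9.6^{+1.9}_{-1.8})\cdot10^{-11}$ \cite{NA62}.

The decay $K_L\rightarrow\pi^0\nu\bar\nu$ is essentially unaffected. The large
term $\Delta_Z^0$ of Eq.~(\ref{diff}) multiplies the nearly real $\lambda_c$, and
changes the rate only through indirect CP-violation, by less than 0.1\%.

\section{Conclusion}

At leading order, the long-distance part of $K^+\rightarrow\pi^+\nu\bar\nu$ is
fixed by the couplings $g_\pm$, the parameter $\delta^2$ and one convergent sum
rule, up to a Zweig-suppressed diagram. The $Z$ penguin is much smaller than
previously estimated and the $W$ box is three times larger, so that the two
largely cancel. The 6\% enhancement of the rate adopted since 2005 disappears,
and the associated error is nearly halved. The remaining uncertainty is
dominated by $\mathcal{O}(p^4)$ penguin effects, by $x_3$ and by the $W$ loop.
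The last two are chiral-limit quantities, which could be computed on the lattice
separately from the full amplitude.

\end{document}
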